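# What a Few Protected Qubits Are Worth in a Noisy Quantum Computer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Correcting all qubits of a quantum computer is expensive, which suggests protecting only a few of them. We bound what this can achieve under depolarizing noise of constant rate $\varepsilon$. In each layer, any $k$ of the $w$ qubits may be exempt from noise, and $r$ of these may be measured and reset, with classical feed-forward. Our bounds hold for every circuit and every connectivity. (i) If the unprotected qubits start maximally mixed, the output can be sampled classically in time $(r+2)^{O(k)}$ times a polynomial. (ii) For any initial state, acceptance probabilities can be estimated with the same classical effort from runs of depth $O(\log w+k\log(r+2))$. (iii) The number of pure logical qubits that can be sustained is $O(k+r/\varepsilon)$, and this order is attained for circuits of size up to $2^{\Omega(r)}$. In particular, protecting $O(\log w/\log\log w)$ qubits does not lift the logarithmic depth limit of noisy devices.

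## 1. Introduction

Leymann and Barzen [1] assess an algorithm of depth $d$ and width $w$ on a device with error rate $\varepsilon$ by the rule of thumb $d\cdot w\ll 1/\varepsilon$. As a possible way around it, they propose error correction "in the small": it might suffice to protect the few qubits on which an algorithm does most of its work. Their experiments could neither confirm nor refute this hypothesis.

The two extreme cases are well understood. Without protection and without fresh qubits, depolarizing noise restricts a computation to logarithmic depth [2], although such a depth suffices for factoring [3]. With fresh qubits available throughout the device and weak noise, arbitrarily long computations are possible [4].

Much less is known in between. [5] combines noiseless and noisy qubits and proves that outputs concentrate for two special families of circuits. [6] studies random brick-layered circuits in a refined model, and [7] studies error mitigation. [8] bounds how long a noisy device with few fresh qubits per round can retain information. The closest simulation algorithms for general circuits [9], [10] allow neither noiseless gates nor feed-forward. We give a simulation that allows both.

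### 1.1. Partially Protected Devices

Let $k\ge1$, $0\le r\le k$ and $0<\varepsilon\le 1/2$. A *$(k,r)$-circuit* acts on $w$ qubits in $d$ layers. A classical controller chooses each layer depending on the *record* of all earlier measurement outcomes. A layer has four steps.

1. The qubits are divided into one *protected block* of at most $k$ qubits and *bare blocks* of one or two qubits.
2. A unital channel, for example a unitary, is applied to each block.
3. At most $r$ qubits of the protected block are measured in the computational basis.
4. Each qubit in a bare block is independently replaced by the maximally mixed state with probability $\varepsilon$.

At the end all qubits are measured. The *output* consists of all outcomes. The controller provides the matrices of a layer in time $2^{O(k)}\mathrm{poly}(w,d)$, and waiting for it causes no noise. We count arithmetic operations. Unless stated otherwise, constants in $O(\cdot)$ and degrees of polynomials may depend on $\varepsilon$.

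The model is generous, which strengthens negative results. Protection is perfect, may move in every layer, and includes arbitrary $k$-qubit gates. A reset is a measurement followed by a conditional flip. Additional unital noise within a block can be absorbed into step 2. The model includes the following cases:

- The model of [5] with $m$ noiseless qubits has $k=2m$ and $r=0$. The protected block contains these qubits and their current gate partners, whose noise is absorbed into step 2.
- Iterative phase estimation with a protected control qubit has $k=2$ and $r=1$. Phase estimation is the motivating example of [1].
- A completely noisy circuit with at most $r\ge1$ resets or measurements per layer has $k\le 2r$.

### 1.2. The Consequence of Partial Protection

Throughout, $0<\delta\le1/2$.

**Theorem 1 (simulation).** *Let $k_0$ qubits start in a given state and all others in the maximally mixed state. The output of every $(k,r)$-circuit can be sampled classically, up to total variation distance $\delta$, in time*

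$$(r+2)^{O(k)}\cdot 2^{O(k_0)}\cdot\mathrm{poly}(w,d,1/\delta).$$

A real device starts with all qubits pure. The next theorem shows that the device is then needed for a short initial phase only.

**Theorem 2 (depth).** *Let a $(k,r)$-circuit start in an arbitrary state and accept or reject by a polynomial-time test of its output. Its acceptance probability can be estimated within $\delta$, with probability at least $2/3$, from $(r+2)^{O(k)}\mathrm{poly}(1/\delta)$ runs of $(k,r)$-circuits of depth*

$$O\big(k\log(r+2)+\log(w/\delta)\big)$$

*on the same initial state. The classical time is $(r+2)^{O(k)}\mathrm{poly}(w,d,1/\delta)$.*

Thus, polynomial depth is no more powerful than logarithmic depth with efficient classical processing whenever $k\log(r+2)=O(\log w)$. This covers $k=O(\log w)$ with bounded $r$, and $k=r=O(\log w/\log\log w)$.

For bounded $r$, the order of the exponent in Theorem 1 is optimal unless noiseless $k$-qubit circuits can be simulated in time $2^{o(k)}$ times a polynomial. For general $r$, a factor $\log(r+2)$ in the exponent remains open. For small $\varepsilon$, the quantum runs in Theorem 2 cannot be eliminated unless factoring is classically easy [3].

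Finally, we consider width. A device *holds* a pure $q$-qubit state with a certain fidelity if some noiseless unitary on its $w$ qubits, chosen according to the record, produces that state on $q$ designated qubits with this mean fidelity.

**Theorem 3 (width).**

*(a) After at least $(2/\varepsilon)\ln w$ layers, a $(k,r)$-circuit holds any pure $q$-qubit state with fidelity at most $2^{1+2k+r/\varepsilon-q/2}$.*

*(b) There are absolute constants $\gamma,\Gamma>0$ with the following property. For every circuit of $g$ two-qubit gates on $q\le\gamma(k+r/\varepsilon)$ qubits, some $(k,r)$-circuit executes these gates one by one and holds the resulting state with fidelity at least $1-\Gamma(g+q)e^{-\gamma r}$.*

### 1.3. Contributions

Our contributions are (i) a classical simulation of arbitrary partially protected circuits, (ii) an extension of the depth limit of [2] to such circuits, and (iii) a bound on their usable width. Theorems 1 and 2 are the main results. Theorem 3 is a complement obtained by familiar means.

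Section 2 introduces a cost for Pauli strings and shows that few strings are cheap. Section 3 describes how a layer acts on norms weighted by this cost. Sections 4, 5 and 6 prove the three theorems. Further related work is discussed at the beginning of each section.

## 2. Tracing Pauli Strings Back to the Protected Qubits

Expanding a noisy evolution in Pauli strings and discarding the strongly damped terms is an established method. [11] applies it to random circuits, and [9] to arbitrary circuits on average inputs. Both count connected paths of Pauli strings, which inspired Lemma 2 below.

Keeping all strings that act on at most $L$ qubits would leave $w^{O(L)}$ terms, too many for a polynomial-time algorithm. Instead, we judge a string by the cheapest way to connect it to earlier protected blocks. In this section the record is fixed.

### 2.1. Ages and Costs

We add a layer 0 for the initial state. Its protected block consists of the $k_0$ qubits with a given state, and every other qubit forms a bare block. The *parents* of a block in layer $t\ge1$ are the blocks of layer $t-1$ with which it shares a qubit. A bare block has at most two parents and at most two children.

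The *age* of a protected block is 0. The age of a bare block is one plus the smallest age of its parents, and bare blocks of layer 0 have age $\infty$. A finite age in layer $t$ is at most $t$. For the layer under consideration, $O_i$ denotes the set of qubits in blocks of age greater than $i$.

Let $V$ be a set of blocks of one layer. An *anchoring* of $V$ is a set $F\supseteq V$ of blocks in which every bare block has a parent in $F$. A *price* $c$ assigns 0, 1 or 2 to each block, and 0 to all protected blocks. Then $\mathrm{cost}_c(V)$ is the smallest total price of an anchoring of $V$, or $\infty$ if none exists.

An optimal anchoring may be assumed to be *reduced*. To reduce it, select one parent in $F$ for each bare block, and retain only the paths that lead from $V$ along these selections to a protected block.

Let $c_a$ be the price that is 1 on blocks of age greater than $a$ and 0 elsewhere, and write $\sigma_a$ for its cost. For a Pauli string $P$, let $V_i(P)$ consist of the blocks of age greater than $i$ on which $P$ acts nontrivially. Put $\sigma_a(P)=\sigma_a(V_0(P))$.

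A block of age at most $a$ can be anchored at no $c_a$-price along a shortest path. Hence

$$\sigma_a(P)=\sigma_a(V_i(P))\qquad(0\le i\le a),$$

and $\sigma_a(P)$ depends only on the restriction of $P$ to $O_a$. Moreover, $\sigma_a(P)\le\sigma_0(P)$, and $\sigma_0(P)\le a$ implies $\sigma_a(P)=0$.

The following lemma shows that paying twice for the last $a$ layers lowers the age threshold by $a$.

**Lemma 1.** *Let $s,b\ge0$ and $a\ge1$. Let $c$ agree with $c_{a+b}$ up to layer $s$ and be 2 on all later bare blocks. Then $\mathrm{cost}_c(V)\ge\sigma_b(V)$ for every set $V$ of blocks of layer $s+a$.*

*Proof.* We may assume that the cost is finite. Take an optimal reduced anchoring $F$. Let it have $n$ bare blocks in layer $s$ and $m$ bare blocks in later layers. Each of the former is reached from $V$ by a path of bare blocks. Paths that reach different blocks are disjoint, so $m\ge an$.

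From each of the $n$ blocks, follow the selected parents to the first block of age at most $a+b$, and continue from there along a shortest path. Each continuation contains at most $a$ blocks of age greater than $b$. Together with the blocks of $F$ in layers $s,\dots,s+a$, these paths form an anchoring of $V$.

If $u$ is the $c$-price of $F$ up to layer $s$, the new anchoring has $c_b$-price at most $u+m+an\le u+2m=\mathrm{cost}_c(V)$. ∎

### 2.2. Counting Cheap Strings

**Lemma 2.** *After layer $t\ge1$, at most $2^{O(L+k+k_0)}$ strings satisfy $\sigma_0(P)\le L$. They can be listed, and any $\sigma_a$ can be evaluated on them, in time $2^{O(L+k+k_0)}\mathrm{poly}(w,t)$. For $t>L$, the term $k_0$ can be omitted.*

*Proof.* The bare blocks of a reduced anchoring form a forest whose roots are children of protected blocks. There are at most $k_0$ possible roots in layer 1 and at most $k$ in each later layer.

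Every tree reaches layer $t$, so a tree rooted in layer $t-i+1$ has at least $i$ blocks. By the Catalan bound, a given root admits at most $4^n$ trees with $n$ blocks. Therefore

$$\sum_{\text{forests}}8^{-\text{size}}\le\prod_{\text{roots}}\Big(1+\sum_{n\ge i}2^{-n}\Big)\le e^{2k+k_0}.$$

Thus there are at most $8^Le^{2k+k_0}$ forests of size at most $L$. Each accounts for at most $4^{2L+k}$ strings. For $t>L$, no root lies in layer 1.

The forests can be listed by backtracking over the roots. To evaluate $\sigma_a(P)$, start from $V_a(P)$ and try both parents of each collected block of age greater than $a$. Abandon a branch once it has collected more than $L$ such blocks. This search has $2^{O(L)}$ branches. For $a=0$, it also tests whether $\sigma_0(P)\le L$. ∎

### 2.3. Conclusion on Costs

The bound on the number of cheap strings does not depend on the width, depth or connectivity of the circuit. It remains to show that expensive strings can be discarded.

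## 3. The Impact of Noise and Measurement

Noise damps a string by a constant factor for each bare block in its history. Measurements work in the opposite direction: they can enlarge the 2-norm by $2^{r/2}$ per layer. For small $\varepsilon$, a single measurement per layer outweighs the damping along a path.

We therefore use a second norm that measurements do not enlarge. It is the column norm known from noncommutative Khintchine inequalities [12]. Combining a strong and a weak norm follows the pattern of [13].

To return to the 2-norm we use hypercontractivity [14], [15], which [10] and [16] also apply to noisy circuits. The unweighted inequality in Lemma 4(c) is a purity estimate of the kind used in [8] and [16], and we do not claim it as new. Our simulation rests on its weighted version.

### 3.1. Norms

Let $\tau$ be the normalized trace and $\|x\|_p=\tau(|x|^p)^{1/p}$. The Pauli strings are orthonormal for $\|\cdot\|_2$, and $\|x\|_1\le\|x\|_2$. Unital channels do not increase $\|\cdot\|_2$.

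We describe the device by a *family* $x=(x_h)$ indexed by the records $h$. Here $x_h$ is $2^w$ times the unnormalized state, so $\tau(x_h)$ is the probability of $h$. We also allow arbitrary Hermitian families. **Every norm of a family is the sum of the norms of its members.** A layer does not increase $\|\cdot\|_1$, and the true state has $\|x\|_1=1$.

For a set $O$ of qubits, write a Hermitian operator as $x=\sum_PP\otimes x_P$, where $P$ runs over the strings on $O$. Its *column norm* is

$$\|x\|_O=\tau\Big(\big(\textstyle\sum_Px_P^2\big)^{1/2}\Big).$$

Up to normalization, this is the trace norm of the block column with entries $x_P$.

**Lemma 3.**

*(a) If $O'\subseteq O$, then $\|x\|_1\le\|x\|_{O'}\le\|x\|_O\le\|x\|_2$.*

*(b) A Hermiticity-preserving linear map on the qubits in $O$ that does not increase $\|\cdot\|_2$ does not increase $\|\cdot\|_O$.*

*(c) Channels and measurements outside $O$ do not increase $\|\cdot\|_O$, summed over the outcomes.*

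*(d) $\sum_P\|x_P\|_1^2\le\|x\|_O^2$.*

*Proof.* (a) The operator $\sum_Px_P^2$ is the average of $Qx^2Q$ over all strings $Q$ on $O$. Enlarging $O$ averages further, and $y\mapsto\tau(\sqrt y)$ is concave and unitarily invariant. The empty set gives $\|x\|_1$, and the set of all qubits gives $\|x\|_2$.

(b) The map multiplies the block column from the left by a matrix of operator norm at most 1.

(c) Pad the column with zeros to a square matrix. The operation, with its outcome stored in a classical register, acts on this matrix as a channel tensored with the identity. It therefore does not increase the trace norm. The result is block diagonal in the outcome.

(d) Choose unitaries with $U_Px_P=|x_P|$ and real numbers with $\sum_P\alpha_P^2=1$. The block row $(\alpha_PU_P)$ has operator norm 1, so $\sum_P\alpha_P\|x_P\|_1\le\|x\|_O$. Now optimize over the $\alpha_P$. ∎

We use the following theorem of Montanaro and Osborne [14]. Let $0\le\lambda\le1$, and let $D_\lambda$ multiply each string $P$ by $\lambda^{|P|}$, where $|P|$ is its number of nontrivial factors. Then every Hermitian $x$ satisfies

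$$\|D_\lambda x\|_2\le\|x\|_{1+\lambda^2}.\tag{1}$$

### 3.2. A Single Layer

Put

$$\lambda=\sqrt{1-\varepsilon},\qquad\mu=\frac\varepsilon4,\qquad\theta=\frac{\varepsilon}{2-\varepsilon},\qquad R=4^k\,2^{r/\varepsilon}.$$

Note that $\lambda e^{2\mu}\le1$. Fix a price $c$ and a *cap* $\ell\ge0$. Let $W_i$ multiply each string $P$ by

$$W_i(P)=\exp\big(\mu\min\{\ell,\mathrm{cost}_c(V_i(P))\}\big),$$

and define

$$B(x)=\|W_0x\|_2,\qquad C_i(x)=\|W_ix\|_{O_i}.$$

These norms refer to the blocks of the most recent layer, separately for each record. Lemma 3(a) gives $C_0\le B$.

We split the noise of a layer into two halves, each acting as $D_\lambda$ on the bare qubits. Let $x$ be a Hermitian family before the layer. Let $z$ be its image after the gates, the measurement and the first half of the noise, and let $y$ be its image after the whole layer.

**Lemma 4.** *For every price and cap:*

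*(a) $B(y)\le B(z)\le2^{r/2}B(x)$.*

*(b) $C_{i+1}(y)\le C_{i+1}(z)\le C_i(x)$ for all $i\ge0$.*

*(c) For the price $c_a$, we have $B(y)\le B(x)^{1-\theta}\big(R\,C_a(z)\big)^\theta$. Without weights, $\|y\|_2\le\|x\|_2^{1-\theta}(R\|x\|_1)^\theta$.*

*Proof.* Primes refer to the new layer. The second half of the noise increases none of the norms, which gives the first inequalities in (a) and (b).

(a) Every block in $V_0'(P)$ has a parent that is protected or lies in $V_0(P)$. Thus the new cost exceeds the old one by at most $2|V'_0(P)|$, and

$$M(P):=\lambda^{|V_0'(P)|}\,W_0'(P)\le W_0(P).$$

A unital channel on a bare block fixes the identity and preserves tracelessness. Hence the gates and the measurement commute with the multiplier $M$. The first half of the noise multiplies $P$ by at most $\lambda^{|V_0'(P)|}$.

Consequently, $W_0'z$ arises from $Mx$ by the gates, the measurement and a multiplier bounded by 1. The measurement yields at most $2^r$ mutually orthogonal components of its input. By Cauchy–Schwarz, their 2-norms sum to at most $2^{r/2}$ times its 2-norm. The other steps do not increase the 2-norm.

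(b) All parents of a block of age greater than $i+1$ have age greater than $i$. Hence $O'_{i+1}\subseteq O_i$, and every block of $V'_{i+1}(P)$ has a parent in $V_i(P)$. As before,

$$M(P):=\lambda^{|V'_{i+1}(P)|}\,W'_{i+1}(P)\le W_i(P).$$

Both sides depend only on the restriction of $P$ to $O_i$. By Lemma 3(a) and (b),

$$\|Mx\|_{O'_{i+1}}\le\|Mx\|_{O_i}\le C_i(x).$$

The set $O'_{i+1}$ is a union of bare blocks of the new layer, and it is fixed before that layer's measurement. So $W'_{i+1}z$ arises from $Mx$ by 2-norm contractions inside this set and by channels and measurements outside it. Lemma 3(b) and (c) finish the argument.

(c) For the price $c_a$ we have $W'_0=W'_a$. For one record, write $W'_az=\sum_PP\otimes u_P$ with $P$ on $O'_a$. The remaining noise on $O'_a$ only shrinks these orthogonal terms.

On the other qubits, the remaining noise $N$ differs from $D_\lambda$ by omitting at most $k$ qubits. Use (1) and Hölder's inequality, noting that $1/(1+\lambda^2)=(1-\theta)/2+\theta$:

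$$\|Nu_P\|_2\le\lambda^{-k}\|u_P\|_{1+\lambda^2}\le\lambda^{-k}\|u_P\|_2^{1-\theta}\|u_P\|_1^\theta.$$

Sum the squares over $P$ by Hölder's inequality and Lemma 3(d), and take the square root. Then sum over the records by Hölder's inequality. The result is

$$B(y)\le\lambda^{-k}B(z)^{1-\theta}C_a(z)^\theta.$$

Now insert (a). The constant is at most $R^\theta$, because $\lambda^{-1/\theta}\le(1-\varepsilon)^{-1/\varepsilon}\le4$ and $(1-\theta)/(2\theta)\le1/\varepsilon$. The unweighted inequality follows in the same way, with the empty set in place of $O_a'$. ∎

### 3.3. Conclusion on Noise and Measurement

In the column norms, weight accumulates for $a$ layers without any loss due to measurements. Returning to the 2-norm then costs a factor $R$, whatever the value of $a$. By Lemma 1, we need to pay this factor only once for each halving of the age threshold.

## 4. Classical Simulation

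As in the second algorithm of [9], we propagate Pauli coefficients and truncate after each layer. Truncation destroys positivity and can increase column norms, so its errors could feed back into the estimates. We prevent this by using a separate threshold for each scale of ages. The sampling step follows [17].

### 4.1. The Algorithm

Let $L>k$ be an integer. Define the scales

$$a_0=0,\qquad a_1=\lceil k/(r+1)\rceil,\qquad a_{j+1}=2a_j\quad(j\ge1),$$

and let $J$ be the first index with $a_J\ge L$. Since $ra_1\le2k$, we have $2^{ra_1/2}\le R$. Put $A=2^{k_0/2}$, and choose $L$ such that

$$\mu L\ge J\ln(8R^2L)+\ln(Ad/\delta).\tag{2}$$

To see how large $L$ must be, let

$$\Lambda=k\log_2(r+2)+k_0+\log_2(d/\delta),\qquad L=\lceil\kappa\Lambda\rceil.$$

We have $J\le2+\log_2(r+1)+\log_2(L/k)$ and $J\le2+\log_2L$. Hence, with absolute constants, the right side of (2) is

$$O\big(\varepsilon^{-1}(\Lambda+k\log(L/k))+\log^2L\big).$$

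Since $L/k\ge\kappa$, a suitable $\kappa=O(\varepsilon^{-2}\log(2/\varepsilon))$ satisfies (2).

Define the thresholds

$$\ell_j=L-j\mu^{-1}\ln(8R^2L)\qquad(0\le j<J),$$

which are positive by (2). A string is *kept* if $\sigma_{a_j}(P)\le\ell_j$ for all $j<J$. Kept strings have $\sigma_0(P)\le L$ and therefore $\sigma_{a_J}(P)=0$.

Let $x_0=y_0$ be the initial state. For $t\ge1$, let $y_t$ be the exact image of $x_{t-1}$ under layer $t$, with intermediate family $z_t$ as in section 3.2. Let $x_t$ be the kept part of $y_t$. The algorithm computes these operators along one record only, whereas the analysis sums over all records.

### 4.2. The Truncation Error

**Lemma 5.** *The family $x_d$ differs from the true final state by at most $\delta$ in $\|\cdot\|_1$.*

*Proof.* For $j<J$, let $B_j$ be the norm $B$ with price $c_{a_j}$ and cap $\ell_j$. Let $B_J=\|\cdot\|_2$. Put

$$\beta_j=A(2R)^{J+1-j}\quad(j\le J),\qquad\eta_j=\beta_je^{-\mu\ell_j}\quad(j<J).$$

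Then $\eta_{j-1}=\eta_j/(4RL)$. Summing geometric series and using (2) gives

$$Le^{\mu\ell_j}\sum_{j'<j}\eta_{j'}\le\beta_{j+1}\quad(j<J),\qquad d\sum_{j<J}\eta_j\le\delta.\tag{3}$$

Write $y_t-x_t=\sum_{j<J}e_{t,j}$, where $e_{t,j}$ contains the strings for which $j$ is the largest index of a violated threshold. We prove by induction on $t$ that

$$B_j(y_t)\le\beta_j\qquad(0\le j\le J).\tag{4}$$

This implies $B_j(x_t)\le\beta_j$ and $\|e_{t,j}\|_2\le\eta_j$. Exact layers do not increase $\|\cdot\|_1$, so the lemma then follows from (3).

For $t=0$, all occurring weights are 1 and $\|x_0\|_2\le A$. Now assume (4) for all times before $t$. By the argument just given, $\|x_{t-1}\|_1\le1+\delta\le2$.

*Case $j=J$.* Lemma 4(c) gives $\|y_t\|_2\le\beta_J^{1-\theta}(2R)^\theta\le\beta_J$.

*Case $1\le j<J$.* Let $a=a_j<L$. By Lemma 4(c) and $\beta_j=2R\beta_{j+1}$, it suffices to show

$$C_a(z_t)\le2\beta_{j+1}\tag{5}$$

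for price $c_a$ and cap $\ell_j$.

Suppose first that $t<a$. All strings of $x_{t-1}$ have finite cost. So every block on which $z_t$ acts nontrivially has finite age, and this age is at most $t$. Thus $z_t$ is trivial on $O_a$, and $C_a(z_t)=\|z_t\|_1\le2$.

Otherwise put $s=t-a$, and use the price $c$ of Lemma 1 with $b=a$ and cap $\ell_j$. In layer $s$, its cost is $\sigma_{a_{j+1}}$. On kept strings its weights equal those of $B_{j+1}$. Hence

$$C_0(x_s)\le B_{j+1}(x_s)\le\beta_{j+1}.$$

For $1\le i<a$, Lemma 4(b) gives $C_i(y_{s+i})\le C_{i-1}(x_{s+i-1})$. The subsequent truncation has two parts.

- It removes all strings that violate a threshold of index at least $j$. This projection acts only on $O_a\subseteq O_i$ and commutes with $W_i$. By Lemma 3(b), it does not increase $C_i$.
- It subtracts the $e_{s+i,j'}$ with $j'<j$. All weights are at most $e^{\mu\ell_j}$, so this increases $C_i$ by at most $e^{\mu\ell_j}\sum_{j'<j}\eta_{j'}$.

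There are fewer than $L$ such truncations. By (3) and one more application of Lemma 4(b), we obtain $C_a(z_t)\le2\beta_{j+1}$ for the price $c$. By Lemma 1, replacing $c$ by $c_a$ does not increase any weight in layer $t$. Lemma 3(b) now gives (5).

*Case $j=0$.* Truncation never increases a weighted 2-norm. If $t<a_1$, Lemma 4(a) gives $B_0(y_t)\le2^{rt/2}A\le\beta_0$. Otherwise use Lemma 1 with $a=a_1$, $b=0$ and $s=t-a_1$. Applying Lemma 4(a) to this price with cap $\ell_0$ yields

$$B_0(y_t)\le2^{ra_1/2}B_1(x_s)\le R\beta_1\le\beta_0.\qquad∎$$

### 4.3. Sampling the Output

*Proof of Theorem 1.* For a record $h$ of $t$ layers, put $\hat p(h)=\tau(x_{t,h})$. For a complete record followed by some of the final bits, put $\hat p=\tau(\Pi x_{d,h})$, where $\Pi$ projects onto the values of these bits.

The identity string is always kept. Hence the value of $\hat p$ on a prefix of the output is the sum of its values on the immediate extensions, and the empty prefix has value 1. By Lemma 5, $\sum|\hat p-p|\le\delta$ over complete outputs, where $p$ is the true distribution.

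Starting from the empty prefix, choose each extension with probability proportional to $\max\{\hat p,0\}$. The normalizing sum is at least the value of the current prefix. By induction, the resulting distribution $\tilde p$ satisfies $\tilde p\le\max\{\hat p,0\}$. Its total variation distance from $p$ is therefore $\sum\max\{\tilde p-p,0\}\le\delta$.

By Lemma 2, the algorithm stores $2^{O(L)}$ strings. Each acts on $O(L)$ qubits, so its image under a layer has $2^{O(L)}$ terms for each of the at most $2^r$ outcomes. Testing the thresholds and evaluating $\hat p$ take time $2^{O(L)}\mathrm{poly}(w,d)$. With $L=O(\Lambda)$, this is the claimed bound. ∎

### 4.4. Conclusion on Classical Simulation

At a fixed error rate, any number of initially mixed bare qubits can be attached to the protected ones, and the exponential part of the simulation time still depends only on $k$, $r$ and $k_0$. This is an asymptotic statement. The factor $\kappa$ in the exponent makes the algorithm impractical at small error rates.

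## 5. The Useful Depth

[2] shows that an unprotected device is almost maximally mixed after logarithmically many layers. This fails in our model, since protected qubits can store an intermediate result and measurements create new purity. We show instead that the state becomes almost supported on cheap strings. We then cut the circuit by measuring a random such string, in the manner of [18].

### 5.1. The Initial Phase

We take $k_0=w$, so that all of layer 0 is protected and all costs are finite. We keep the scales $a_j$ and the definition of $J$, but now choose $L>k$ such that

$$\mu L\ge(J+2)\ln(2R)+\ln(4/\delta).$$

As in section 4.1, some $L=O(k\log(r+2)+\log(1/\delta))$ suffices. In this section, $x_t$ is the true state.

Since $\|x_0\|_2\le2^{w/2}$, Lemma 4(c) gives $\|x_t\|_2\le R\cdot2^{(1-\theta)^tw/2}$. Because $\theta\ge\varepsilon/2$,

$$\|x_t\|_2\le2R\qquad\text{for }t\ge(2/\varepsilon)\ln w.\tag{6}$$

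**Lemma 6.** *There is a $T$ with $L<T=O(L+\log w)$ such that the strings with $\sigma_0(P)>L$ contribute an operator of 2-norm at most $\delta/4$ to $x_T$.*

*Proof.* For $0\le j\le J$, let $B_j$ have price $c_{a_j}$ and the common cap $L$. Let $B_{J+1}=\|\cdot\|_2$. For $1\le j\le J$ and $t\ge a_j$, we claim

$$B_j(x_t)\le B_j(x_{t-1})^{1-\theta}\big(R\,B_{j+1}(x_{t-a_j})\big)^\theta.\tag{7}$$

For $j<J$, this follows from Lemmas 1 and 4 as in section 4.2, with no truncations to account for.

For $j=J$, use the price that is 0 up to layer $t-a_J$ and 2 on later bare blocks. Its weights in layer $t-a_J$ are 1. An anchoring of a block of layer $t$ with age greater than $a_J$ costs at least $2a_J\ge L$. So in $C_{a_J}$ its weights dominate those of $c_{a_J}$, and Lemma 4(b) and (c) again give (7).

Define

$$t_{J+1}=\lceil(2/\varepsilon)\ln w\rceil,\qquad t_j=t_{j+1}+a_j+\lceil\theta^{-1}\ln L\rceil\quad(1\le j\le J).$$

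We show by downward induction that $B_j(x_t)\le(2R)^{J+2-j}$ for $t\ge t_j$. For $j=J+1$, this is (6).

Let $\beta$ be the bound already proved for $j+1$. For $t\ge t_{j+1}$, the ratio $B_j(x_t)/(R\beta)$ is at most $e^{\mu L}$ by (6). From time $t_{j+1}+a_j$ on, (7) bounds this ratio by the power $1-\theta$ of its previous value. From time $t_j$ on, it is therefore at most $e^\mu\le2$. This completes the induction.

Finally, put $T=t_1+a_1$. Lemmas 1 and 4(a) give

$$B_0(x_T)\le R\,B_1(x_{t_1})\le(2R)^{J+2}.$$

Strings with $\sigma_0(P)>L$ have weight $e^{\mu L}$, so their part has 2-norm at most $\delta/4$. Since $L\le a_J<2L$ and $J=O(\log L)$, the time $T$ has the stated size. ∎

### 5.2. Cutting the Circuit

*Proof of Theorem 2.* If $d\le T$, run the circuit itself. Otherwise, let $\mathcal P_h$ be the set of strings with $\sigma_0(P)\le L$ after a record $h$ of $T$ layers. By Lemma 2, its size is at most some $S=2^{O(L)}$. Each of its strings acts on at most $2L+k$ qubits.

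Let $f_h$ be the linear functional that maps a state after $h$ to the acceptance probability of the remaining circuit. It satisfies $|f_h(x)|\le\|x\|_1$. By Lemma 6, the overall acceptance probability is within $\delta/4$ of

$$\sum_h\sum_{P\in\mathcal P_h}\tau(Px_{T,h})\,f_h(P).\tag{8}$$

One trial proceeds as follows.

1. Run the first $T$ layers, obtaining $h$, and choose $P\in\mathcal P_h$ uniformly.
2. Measure $P$, using one more layer of bare single-qubit rotations. Divide the resulting sign by $(1-\varepsilon)^{|P|}$. This gives a random variable $X$ with conditional mean $\tau(Px_{T,h})/\tau(x_{T,h})\in[-1,1]$.
3. If $P\ne I$, choose a uniform sign $\xi$. Simulate the remaining circuit on the state $(I+\xi P)/2^w$ by Theorem 1, with $k_0\le2L+k$ and accuracy $\delta/(4S)$. Let $Y$ be $\xi$ times the acceptance bit. If $P=I$, start from $I/2^w$ and let $Y$ be the acceptance bit.

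Given $h$ and $P$, the variables $X$ and $Y$ are independent, and the mean of $Y$ is within $\delta/(4S)$ of $f_h(P)$. Therefore the mean of $|\mathcal P_h|XY$ is within $\delta/4$ of (8).

This variable is bounded in absolute value by $S\cdot2^{2L+k}$. By Hoeffding's inequality, $2^{O(L)}/\delta^2$ trials determine its mean within $\delta/2$ with probability at least $2/3$. Each trial has quantum depth $T+1$ and classical time $2^{O(L)}\mathrm{poly}(w,d)$. ∎

### 5.3. Conclusion on Depth

A larger supply of initially pure bare qubits lengthens the initial phase only logarithmically. Everything after this phase can be moved into classical postprocessing, at a cost that is exponential only in $k\log(r+2)$.

## 6. The Useful Width

The upper bound on the width follows directly from the purity estimate (6). The construction refreshes code blocks in turn. It uses the following result of [19]: there are constants $\alpha>0$ and $n_0$ such that, for every $n\ge n_0$, some stabilizer code encodes at least $n/2$ qubits into $n$ qubits and corrects arbitrary errors on at most $\alpha n$ of them.

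### 6.1. The Upper Bound

*Proof of Theorem 3(a).* The fidelity equals $\sum_h\tau(\Pi_hx_{t,h})$, where each $\Pi_h$ is a projector of normalized trace $2^{-q}$. By Cauchy–Schwarz and (6), it is at most $2R\cdot2^{-q/2}$. ∎

### 6.2. Refreshing Code Blocks in Turn

*Proof of Theorem 3(b).* If $q\le k$, keep all qubits in the protected block. Otherwise, taking $\gamma\le1/2$ gives $q\le2\gamma r/\varepsilon$.

Put $n=\lfloor r/2\rfloor$. For $n<n_0$ the statement is void if $\Gamma$ is large, so we may assume $n\ge n_0$ and $n\ge r/3$. Distribute the logical qubits over

$$m=\lceil2q/n\rceil\le18\gamma/\varepsilon$$

code blocks of length $n$.

A *visit* protects one or two code blocks for two layers. The first layer decodes and corrects them by a unitary, and measures the qubits that carry the syndrome. The second layer resets these qubits, optionally applies a logical gate, and encodes again.

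Visits that refresh the code blocks in cyclic order alternate with visits that perform the gates. The first refresh of a code block measures all its qubits and prepares the encoded zero state. The gates start once all code blocks have been initialized.

At most $4m$ layers pass between two visits of a code block. During this time, each of its qubits is hit independently with probability at most $4m\varepsilon\le72\gamma$. Choose $\gamma\le\min\{\alpha/144,\alpha^2/6\}$. By Hoeffding's inequality, more than $\alpha n$ qubits are hit with probability at most $e^{-\alpha^2n/2}\le e^{-\gamma r}$.

There are $O(g+q)$ such intervals, including the last one of each code block, which the final noiseless unitary corrects. If none of them has too many errors, the decoded state is exact. A union bound completes the proof. ∎

### 6.3. Conclusion on Width

For long computations, the relevant condition on the logical width is $q\lesssim k+r/\varepsilon$. Bare qubits contribute the second term, which is set by the measurement rate and not by their number. The construction uses the full generosity of the model, since it decodes a whole code block in one layer.

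## 7. Conclusion and Future Work

Under depolarizing noise of constant rate, error correction in the small does not remove the depth limit of a noisy device. If $k\log(r+2)=O(\log w)$, every decision made by a partially protected circuit of polynomial depth can also be made with logarithmic depth and polynomial classical time. If the bare qubits start maximally mixed, no quantum device is needed at all. This holds wherever the protection is placed, and it answers the hypothesis of [1] negatively in this asymptotic sense. It does not exclude the finite-size gains reported in [5] and [6].

Three questions remain open. First, we do not know whether $(r+2)^{O(k)}$ can be replaced by $2^{O(k)}$ for unbounded $r$. The extra factor arises because $R$ is paid once per scale of ages. Second, on a lattice the initial phase might be simulable in polynomial time by combining our method with [10]. Third, other kinds of noise need a separate treatment. Amplitude damping, for example, supplies purity by itself and permits long computations [20].
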